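# Polar actions on complete Kähler manifolds: coisotropy without homogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Podestà and Thorbergsson proved that a polar action on an irreducible compact homogeneous Kähler manifold is coisotropic. We prove this for every locally irreducible compact Kähler manifold, and for every complete simply connected irreducible one. Both statements follow from a structure theorem for polar actions of compact groups on arbitrary complete Kähler manifolds. An example shows that completeness and local irreducibility alone do not suffice. We also prove a version for polar foliations, where there is no group.

## 1. Introduction

Manifolds are connected. Throughout, $(M,\langle\,,\rangle,J)$ is a complete Kähler manifold with Kähler form $\omega=\langle J\cdot,\cdot\rangle$, and $G$ is a compact connected Lie group acting by holomorphic isometries. If $M$ is compact, holomorphicity is automatic.

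The action is *polar* if some complete immersed submanifold, called a *section*, meets every orbit and always does so orthogonally. Sections need not be closed or embedded. The action is *coisotropic* if the orbits of maximal dimension are coisotropic, that is, if $J$ maps their normal spaces into their tangent spaces.

The universal covering group $\tilde G$ acts on the universal cover $\tilde M$. We call $M$ *locally irreducible* if $\tilde M$ is not a Kähler product of two manifolds of positive dimension.

### Previous results

Podestà and Thorbergsson [PT, Theorem 1.1] proved that a nontrivial polar action on an irreducible compact **homogeneous** Kähler manifold is coisotropic. They remark in §2 that their proof extends to projective manifolds whose universal cover is not **diffeomorphic** to a product of lower-dimensional Kähler manifolds. This is the most general result I know. Its topological hypothesis already excludes the Hirzebruch surface $\mathbb F_2$, on which every Kähler metric is irreducible.

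Later work treats special spaces or special actions:

- compact Hermitian symmetric spaces (Biliotti [Bi], Tebege [Te]);
- complex hyperbolic space (Díaz-Ramos, Domínguez-Vázquez and Kollross [DDK]);
- Hamiltonian asystatic actions, which form a subclass of polar actions and force a splitting (Gori and Podestà [GP, Proposition 1.1]).

### New results

**Theorem A.** *Let $G$ act polarly on a complete Kähler manifold $M$.*

**(1)** *There is a Kähler product decomposition $\tilde M=E\times M'$, where $E$ is a complex Euclidean space of even, possibly zero, complex dimension. The group $\tilde G$ acts factorwise, by translations on $E$, and its orbits are products of orbits. There is a holomorphic Riemannian submersion $\pi:M'\to B$ onto a Kähler manifold, with integrable horizontal distribution, such that $\tilde G$ preserves each fibre and acts on it polarly and coisotropically.*

**(2)** *Suppose that one of the following holds:*

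- *(a) $M$ is compact;*
- *(b) the orbits of the connected centre of $G$ are isotropic;*
- *(c) every bounded holomorphic function on $\tilde M$ is constant.*

*Then $\pi$ is the projection of a Kähler product. Thus*
$$\tilde M=E\times B\times M_0,$$
*where the action is trivial on $B$, and polar and coisotropic on $M_0$. In case (b), $E$ is a point.*

Condition (b) holds for Hamiltonian actions, hence whenever $H^1(M;\mathbb R)=0$. It also holds if the centre of $G$ has dimension at most one.

**Corollary B.** *A nontrivial polar action of $G$ on a complete locally irreducible Kähler manifold $M$ is coisotropic under any of (a), (b), (c). In particular this holds if $M$ is compact, if $M$ is simply connected, or if the action is Hamiltonian.*

Indeed, $\tilde M$ must equal one of the three factors. It is not $B$, since the action is nontrivial. It is not $E$, since $\dim_{\mathbb C}E$ is even.

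Huckleberry and Wurzbacher [HW] proved that a compact Kähler manifold with a coisotropic Hamiltonian isometric action is a projective spherical $G^{\mathbb C}$-variety. So Theorem A also shows that **every compact simply connected polar Kähler $G$-manifold is the Kähler product of a projective spherical variety and a manifold with trivial action.**

A *polar foliation* is a singular Riemannian foliation with a section through every regular point. Here a section is a complete totally geodesic immersed submanifold, of dimension complementary to the regular leaves, that meets all leaves and always orthogonally. No compatibility with $J$ is assumed.

**Theorem C.** *Let $\mathcal F$ be a polar foliation with compact sections on a compact simply connected Kähler manifold $M$. Then $M$ is a Kähler product $B\times M_0$, and $\mathcal F$ is the product of the foliation of $B$ by points and a polar foliation of $M_0$ with coisotropic regular leaves. In particular, if $M$ is irreducible and $\mathcal F$ is not the foliation by points, its regular leaves are coisotropic.*

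Compactness of sections corresponds to the definition of polar actions in [PT]. I do not know whether Theorem C needs it. Section 8 shows that part (2) of Theorem A fails without an additional hypothesis.

### Methods and credit

The maximal complex subbundle of the sections, its relation to Weyl reflections, and the use of the Blumenthal–Hebda theorem come from [PT]. Section 3 is the classical period map into the Siegel disc; related geometry appears in [MN] and [WW]. One step of §5 is Lu's theorem that complete special Kähler manifolds are flat [Lu], whose short proof we include.

The main new ingredients are two growth estimates, in §4 and §6. They hold along gradient flows of convex functions of the moment map, flows of the kind studied by Kirwan and Ness. They replace the Borel fixed point theorem, the case analysis of polar representations and the cohomological argument used in [PT].

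## 2. The Kähler angles of a section

We identify $\xi\in\mathfrak g$ with its Killing field, so $\nabla\xi$ is skew and commutes with $J$. Let $V_x$ and $N_x$ be the tangent and normal spaces of the orbit at $x$. Call $x$ *regular* if $\dim V_x$ is maximal. We replace each section by its universal cover and omit the immersion from the notation.

We use these standard facts [PaT, Da, Go].

- **(P1)** Sections are totally geodesic. Regular points are dense in $M$ and in every section $\Sigma$, and $T_x\Sigma=N_x$ at such points.
- **(P2)** At any point $q$, the slice representation of the identity component $G_q^\circ$ on $N_q$ is polar. Its sections are the tangent spaces of the sections through $q$. In particular, every vector of $N_q$ is tangent to a section.
- **(P3)** A section $\mathfrak a$ of a polar representation of a compact connected group contains the fixed subspace $N_0$. The orthogonal complement of $N_0$ in $\mathfrak a$ is spanned by vectors $v$ such that the reflection of $\mathfrak a$ in $v^\perp$ is induced by a group element.

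Along a section $\Sigma$, write $JX=PX+FX$ with $PX$ tangent and $FX$ normal to $\Sigma$. Both $P$ and $F$ are parallel, $P$ is skew, and $F^*F=1+P^2$. The parallel subbundles
$$\mathcal H_c=\ker(P^2+c^2),\qquad 0\le c\le1,$$
therefore give a Riemannian product decomposition $\Sigma=\prod_c\Sigma_c$. Put
$$\mathcal K=\mathcal H_0,\qquad \mathcal D=\bigoplus_{0<c<1}\mathcal H_c,\qquad \mathcal C=\mathcal H_1,\qquad \mathcal H=\mathcal D\oplus\mathcal C .$$
Thus $\mathcal C=T\Sigma\cap JT\Sigma$, and the action is coisotropic exactly when $\mathcal H=0$.

**Lemma 1.** *For $c>0$, the space $\mathcal H_c$ at $q$ does not depend on the section through $q$. These spaces form a smooth $G$-invariant distribution with complete totally geodesic leaves. A leaf through a regular point consists of regular points.*

*Proof.* Let $\mathfrak a=T_q\Sigma$, and let $N_0\subset N_q$ be the fixed subspace of $G_q^\circ$. For $v$ as in (P3) and $w\in\mathfrak a$ orthogonal to $v$, invariance gives $\omega(v,w)=\omega(-v,w)$. Hence $Pv=0$. Since $P$ is skew, it is the compression of $J$ to $N_0$, extended by zero. This proves independence of $\Sigma$, $G$-invariance, and $\mathcal H_c(q)\subset N_0$.

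Every small $v\in N_q$ is tangent to a section. The product decomposition of that section gives
$$d(\exp_q)_v\,\mathcal H_c(q)=\mathcal H_c(\exp_qv).$$
So in a tubular neighbourhood modelled on $G\times_{G_q}N_q$, the distribution is the one induced by the constant distribution $\mathcal H_c(q)$ on $N_q$. It is therefore smooth.

Its leaves are the images of the factors $\Sigma_c$ of the sections. The group $G_q^\circ$ fixes the leaf $\exp_q\mathcal H_c(q)$ pointwise. This holds for every point $q$ of the leaf, so the isotropy algebra is constant along the leaf. ∎

For a regular point $x$ and $X\in N_x$, define an endomorphism $A_X$ of $T_xM$ by
$$A_X\xi_x=\nabla_X\xi\quad(\xi\in\mathfrak g),\qquad A_X|_{N_x}=0 .$$
Killing fields are normal to the totally geodesic section, so $A_X$ preserves $V_x$. There it is minus the shape operator of the orbit, so it is well defined and symmetric.

The endomorphism $J\nabla\xi$ is symmetric, so $\langle JY,\nabla_X\xi\rangle$ is symmetric in $X,Y\in N_x$. This means
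$$A_XFY=A_YFX. \tag{2.1}$$

Along the regular part of a section, the Killing fields span $V$ and are parallel for $\nabla-A$. This connection on $V$ is therefore flat. With $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, the symmetric and skew parts of its curvature give
$$(\nabla_XA)_Y=(\nabla_YA)_X,\qquad R(X,Y)|_V=-[A_X,A_Y]. \tag{2.2}$$

If $X$ is a local section of $\mathcal H_c$ with $c>0$, then at regular points
$$A_XU=\text{the }\mathcal H_c^\perp\text{-component of }\nabla_UX. \tag{2.3}$$
Indeed, both sides vanish for $U\in N$, and $\nabla_\xi X=\nabla_X\xi+[\xi,X]$ with $[\xi,X]\in\mathcal H_c$.

Formula (2.3) extends $X\mapsto A_X$ smoothly to $\mathcal H_c$ over all of $M$. The extension is symmetric, so $\mathcal H_c^\perp$ is integrable. It vanishes exactly when $\mathcal H_c$ is parallel. Since $\mathcal H_c$ is parallel along sections, (P2) shows that $A_X$ kills $N_q$ at **every** point $q$. Hence
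$$\operatorname{im}A_X\subset V_q\qquad\text{for all }q\in M,\ X\in\mathcal H(q). \tag{2.4}$$

All these objects lift to $\tilde M$.

We also use the following theorem of Blumenthal and Hebda [BH].

**(BH)** *If a complete simply connected Riemannian manifold has a totally geodesic foliation with integrable orthogonal distribution, then it is diffeomorphic to a product in which the two foliations are the product foliations.*

The projection onto the totally geodesic factor is then a Riemannian submersion. It is holomorphic if the manifold is Kähler and the foliation is $J$-invariant. To see both claims, let $X$ be lifted from that factor and let $U$ be tangent to the fibres. Then $[U,X]$ and $\nabla_XU$ are tangent to the fibres. So $X$ is parallel along the fibres for the projected Levi-Civita connection, which preserves the metric and, in the complex case, $J$.

## 3. A period map

**Lemma 2.** *Let $(B,I)$ be a simply connected complex manifold. Let $\mathcal E\to B$ be a Euclidean vector bundle with a metric connection $\nabla$ and a parallel orthogonal complex structure $j$. Let $A$ be a $1$-form with values in symmetric endomorphisms of $\mathcal E$, such that $A_{IX}=jA_X$ and $\nabla-A$ is flat.*

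1. *If all bounded holomorphic functions on $B$ are constant, then $A=0$.*
2. *If $u:\{|z|<r\}\to B$ is holomorphic and $X=du_0(1)$, then $\|A_X\|_{\rm op}\le 1/r$.*

*Proof.* Both $A_X$ and $jA_X$ are symmetric, so $A_Xj=-jA_X$. Hence $\nabla-A$ preserves $\Omega=\langle j\cdot,\cdot\rangle$.

Fix $b\in B$ and trivialize $\mathcal E$ using $\nabla-A$. Then $j$ becomes a family of $\Omega$-compatible complex structures on $\mathcal E_b$, with
$$dj(X)=2jA_X,\qquad dj(IX)=j\,dj(X).$$
Put $j_0=j(b)$. Compatibility says that $\Theta=-j_0j$ is symmetric and positive for the metric at $b$. So
$$Z=(\Theta+1)^{-1}(\Theta-1)=1-2(j+j_0)^{-1}j_0$$
has operator norm less than $1$. Its derivative is
$$dZ=2(j+j_0)^{-1}\,dj\,(j+j_0)^{-1}j_0 .$$
Since $(j+j_0)^{-1}j=j_0(j+j_0)^{-1}$, we get $dZ(IX)=j_0\,dZ(X)$.

Thus $Z$ is a bounded holomorphic map into $\operatorname{End}_{\mathbb R}\mathcal E_b$, regarded as a complex normed space under left multiplication by $j_0$. At $b$ we have $dZ(X)=A_X$. This gives the first claim, and the Cauchy estimate gives the second. ∎

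## 4. The moment map is constant along $\mathcal H$

We now work on $\tilde M$. Fix an invariant inner product on $\mathfrak g$, and let $\mathfrak z$ be the centre.

For $\zeta\in\mathfrak z$ and $\eta\in\mathfrak g$, the function $\omega(\zeta,\eta)$ is constant, because the two symplectic fields commute. Differentiating it along Killing fields shows that it vanishes for $\eta\in[\mathfrak g,\mathfrak g]$. Put
$$\mathfrak z_0=\{\zeta\in\mathfrak z:\omega(\zeta,\mathfrak z)=0\},\qquad \mathfrak g_0=[\mathfrak g,\mathfrak g]\oplus\mathfrak z_0 .$$
Condition (b) says that $\mathfrak g_0=\mathfrak g$.

There is a $\tilde G$-equivariant map $\mu:\tilde M\to\mathfrak g_0$ with
$$\nabla\langle\mu,\xi\rangle=J\xi\qquad(\xi\in\mathfrak g_0).$$
For the semisimple part, take the usual moment map. For $\zeta$ in a basis of $\mathfrak z_0$, take any primitive of $\iota_\zeta\omega$; it is invariant because $\omega(\zeta,\mathfrak g)=0$. For $\xi,\eta\in\mathfrak g$ we then have
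$$d\mu(\eta)=[\eta,\mu],\qquad \omega(\xi,\eta)=\langle\mu,[\xi,\eta]\rangle+\text{constant}, \tag{4.1}$$
and the constant is zero if $\xi\in\mathfrak g_0$.

Let $\phi\ge0$ be a smooth Ad-invariant function on $\mathfrak g_0$. Put $f=\phi\circ\mu$ and $n=\nabla f$. In an orthonormal basis $\xi_a$ of $\mathfrak g_0$ we have $n=\sum_a\phi_a(\mu)J\xi_a$. Therefore $\nabla n=Q+L$, where
$$Q=\sum_{a,b}\phi_{ab}(\mu)\,J\xi_a\otimes J\xi_b=d\mu^*\,\phi''(\mu)\,d\mu,\qquad L=\sum_a\phi_a(\mu)\,J\nabla\xi_a . \tag{4.2}$$
The tensor $L$ commutes with $J$.

Since $f$ is invariant, $n\in N$ and $[n,\xi]=0$ for all $\xi\in\mathfrak g$. Also $Jn\in V$. So along each section $n$ lies in $\mathcal K$, first at regular points and then everywhere by continuity. Consequently $f|_\Sigma$ depends only on the factor $\Sigma_0$, and
$$\nabla_Xn=0\qquad(X\in\mathcal H). \tag{4.3}$$

An integral curve $x(t)$ of $-n$ satisfies $\int_0^t|\dot x|^2\le f(x(0))$. Hence
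$$\operatorname{length}(x|_{[0,t]})\le\sqrt{t\,f(x(0))}. \tag{4.4}$$
By completeness it exists for all $t\ge0$. It stays in a section and moves only in the factor $\Sigma_0$. If it starts at a regular point, it stays regular, because the flow is equivariant.

**Proposition 3.** *$d\mu(X)=0$ for all $X\in\mathcal H$.*

*Proof.* Take $\phi(\lambda)=\frac12|\lambda|^2$, so $Q=d\mu^*d\mu$. For $X\in\mathcal H\subset N$ we have $d\mu(JX)=0$, and so $QJX=0$. By (4.3), $LX=-QX$. Therefore
$$\nabla_{JX}n=LJX=-JQX .$$

Let $x(t)$ be an integral curve of $-n$, and let $X(t)\in\mathcal H$ be a parallel unit field along it. For $\xi\in\mathfrak g_0$,
$$\frac d{dt}\langle J\xi,X\rangle=\langle\nabla_n\xi,JX\rangle=\langle\nabla_\xi n,JX\rangle=\langle\xi,\nabla_{JX}n\rangle=\langle J\xi,QX\rangle .$$
In other words, $\frac d{dt}d\mu(X)=d\mu(QX)$. The function $u=|d\mu(X)|^2=\langle QX,X\rangle$ thus satisfies
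$$u'=2|QX|^2\ge2u^2 .$$
If $u(0)>0$, then $u$ blows up in finite positive time. But $u$ is defined on $[0,\infty)$, so $u(0)=0$. ∎

In case (b), Proposition 3 says that $J\mathcal H\perp V$. Hence $\mathcal D=0$ in that case.

## 5. The flat factor

**Proposition 4.** *On $\tilde M$, the distribution $\mathcal D$ is spanned by parallel vector fields.*

*Proof.* Fix $c\in(0,1)$. In Steps 1 and 2 we work at regular points, with $X\in\mathcal H_c$.

**Step 1: the block form of $A_X$.** Let $P'$ be the compression of $J$ to $V$, and put $W=V\cap JV=(N+JN)^\perp$. From $J^2=-1$ we get $P'F=-FP$. So the eigenspace decomposition of $-P'^2$ is
$$V=J\mathcal K\ \oplus\bigoplus_{0<c'<1}F\mathcal H_{c'}\ \oplus\ W,$$
with eigenvalues $0$, $c'^2$ and $1$.

By (4.1) and Proposition 3, $X\omega(\xi,\eta)=0$ for all $\xi,\eta\in\mathfrak g$. This says that $A_XP'=-P'A_X$. In particular, $A_X$ preserves each summand.

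If $Y\in\mathcal H_{c'}$ with $0<c'<1$ and $c'\ne c$, then (2.1) gives
$$A_XFY=A_YFX\in F\mathcal H_{c'}\cap F\mathcal H_c=0.$$

Next let $\xi_x\in J\mathcal K$. Then $\omega(\xi,\eta)(x)=0$ for all $\eta\in\mathfrak g$, so $\xi\in\mathfrak g_0$. By Proposition 3, the restriction of $\langle\mu,\xi\rangle$ to $\Sigma$ depends only on $\Sigma_0$. Its Hessian therefore satisfies $\langle J\nabla_X\xi,Y\rangle=0$ for all $Y\in N_x$. Thus $A_X\xi_x$ is orthogonal to $J\mathcal K$. It also lies in $J\mathcal K$, so it vanishes.

**Step 2: the block $F\mathcal H_c$.** Consider a factor $\Sigma_c$ through a regular point. It is complete, simply connected and consists of regular points. It is Kähler with complex structure $I=P/c$.

Put $\Gamma_X=F^{-1}A_XF$ on $T\Sigma_c$. Since $F$ is a parallel homothety here, the connection $\nabla-\Gamma$ is flat and $\Gamma_X$ is symmetric. By Step 1, $\Gamma_X$ anticommutes with $I$, so it is traceless. By (2.1), $\Gamma_XY=\Gamma_YX$, and hence $\Gamma_{IX}=-I\Gamma_X$. Now (2.2) gives
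$$\operatorname{Ric}^{\Sigma_c}(X,X)=-\sum_i\langle[\Gamma_{e_i},\Gamma_X]X,e_i\rangle=\operatorname{tr}\Gamma_X^2-\operatorname{tr}\Gamma_{\Gamma_XX}=\operatorname{tr}\Gamma_X^2\ge0 .$$

By Yau's theorem [Y], bounded harmonic functions on a complete manifold of nonnegative Ricci curvature are constant. Lemma 2, with $j=-I$, gives $\Gamma=0$. Thus $\Sigma_c$ is flat.

Together with Step 1, this shows that $A_X$ vanishes on $N+JN$ and anticommutes with $J$ on $W$. By continuity,
$$A_XJ=-JA_X,\qquad A_XX=A_XJX=0 \tag{5.1}$$
at every point of $\tilde M$.

**Step 3: the block $W$.** Near a point of a principal orbit, take a parallel frame of $\mathcal H_c$ along the section and extend it invariantly. Each field $X$ of this frame satisfies $\nabla X=A_X$. So the projected connection on $\mathcal H_c$ is flat on a dense set, and hence everywhere. As $\tilde M$ is simply connected, $\mathcal H_c$ is spanned by global unit fields $X$ with $\nabla X=A_X$.

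By (5.1), $X$ and $JX$ commute. They have constant length, so they are complete and generate an action $\Psi_{s+it}$ of $\mathbb C$. Pull $T\tilde M$ back to $\mathbb C$ by an orbit map $z\mapsto\Psi_z(x)$, and put
$$\hat A=A_X\,ds+JA_X\,dt .$$
This form has symmetric values by (5.1). The sections $z\mapsto d\Psi_z(v)$, for $v\in T_x\tilde M$, are parallel for $\nabla-\hat A$, so this connection is flat. Lemma 2 with $B=\mathbb C$ and $j=J$ gives $A_X=0$. Hence $X$ is parallel. ∎

*Proof of Theorem A(1).* By the de Rham theorem, $\tilde M=E\times M'$, where $E$ is Euclidean and
$$TE=\mathcal D\oplus J\mathcal D=\mathcal D\oplus F\mathcal D .$$
Its complex dimension is the rank of $\mathcal D$, which is even because $P$ is skew and invertible on $\mathcal D$. In case (b) it is zero.

The splitting is $\tilde G$-invariant. For a parallel field $X\in\mathcal D$ we have $[X,\xi]=A_X\xi=0$, and so also $[JX,\xi]=0$. Hence $\tilde G$ acts on $E$ by translations.

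At every point, $F\mathcal D$ is the orthogonal complement of $\mathcal D$ in $TE$, and it is normal to all sections. By (P2), $F\mathcal D\subset V$. Since $V\perp\mathcal D$, we get $V=F\mathcal D\oplus(V\cap TM')$. So every orbit in the connected manifold $\tilde Ge\times\tilde Gx$ is open, and this product is a single orbit.

For $X\in\mathcal C$, (2.3) gives $A_{JX}=JA_X$. Thus $A_X$ anticommutes with $J$ and vanishes on $N+JN\supset TE$. So $\mathcal C$ is parallel along $E$ and comes from a distribution on $M'$. Applying (BH) to this distribution gives a holomorphic Riemannian submersion $\pi:M'\to B$. It maps each leaf of $\mathcal C$ biholomorphically and isometrically onto $B$.

The fibres of $\pi$ are complete invariant Kähler submanifolds. Each contains regular points, by Lemma 1. At such a point $x$, the normal space of the orbit inside the fibre is $\mathcal K$. So the action on the fibre is coisotropic.

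Finally, the factor $\Sigma_0$ through $x$ is a section of the fibre. The orbits are closed, since the $\tilde G$-orbits are components of preimages of compact orbits. A shortest geodesic in the fibre from $x$ to a given orbit is normal to that orbit. It is then normal to all orbits it meets, so it lies in $\Sigma_0$. ∎

## 6. Proof of Theorem A(2)

By the de Rham theorem, it suffices to show that $A_X=0$ for all $X\in\mathcal C$. It is enough to check this at regular points.

For such $X$ we know that $A_{JX}=JA_X=-A_XJ$ and that $A_X$ is supported on $W$. The bundle $W$ is parallel along the regular part of a section. So Lemma 2 applies to $(W,J,\nabla,A)$ over every factor $\Sigma_1$ through a regular point.

### Case (c)

The holomorphic map $\tilde M\to B$ is surjective, so bounded holomorphic functions on $B\cong\Sigma_1$ are constant. Lemma 2(1) gives the result.

### Case (a)

For $X\in\mathcal C$, (2.2) gives
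$$(\nabla_{JX}A)_{JX}=J(\nabla_{JX}A)_X=J(\nabla_XA)_{JX}=-(\nabla_XA)_X .$$
Hence $\sum_i(\nabla_{e_i}A)_{e_i}=0$ for an orthonormal basis $e_i$ of $\mathcal C$.

Fix $\xi\in\mathfrak g$, and let $U$ be the $\mathcal C$-component of $\nabla|\xi|^2$. This is a smooth field on $M$. Write $\Delta_{\mathcal C}$ for the Laplacian along the leaves of $\mathcal C$. Since $\operatorname{tr}A_U=0$ and $X|\xi|^2=2\langle A_X\xi,\xi\rangle$, we get
$$\operatorname{div}U=\Delta_{\mathcal C}|\xi|^2+\operatorname{tr}A_U=4\sum_i|A_{e_i}\xi|^2 .$$
This holds on the regular set, and hence everywhere. Integrating over the compact manifold $M$ gives $A_{e_i}\xi=0$ for all $\xi$, as required.

### Case (b)

Now $\mathfrak g_0=\mathfrak g$. We show that a nonzero $A_X$ grows exponentially along suitable gradient flows, which contradicts Lemma 2(2). Write $|A|^2=\operatorname{tr}A^2$.

**Lemma 5.** *Let $\phi$, $n$, $Q$ be as in §4. Let $X(t)\in\mathcal C$ be parallel along an integral curve of $-n$ in the regular set, and put $A=A_{X(t)}$. Then*
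$$\frac d{dt}|A|^2=4\operatorname{tr}(AQA).$$

*Proof.* By (2.2) and (4.3),
$$\nabla_tA=-(\nabla_nA)_X=-\nabla_X(A_n).$$
On $V$ we have $A_n=\nabla n=Q+L$. Since $V$ is parallel along the section and $A$ is supported on $V$,
$$\frac d{dt}|A|^2=-2\operatorname{tr}\big(A\,\nabla_X(Q+L)\big).$$

The tensor $\nabla_XL$ commutes with $J$, whereas $A$ anticommutes with $J$. So $\operatorname{tr}(A\nabla_XL)=0$.

By Proposition 3, the coefficients $\phi_{ab}(\mu)$ in (4.2) have zero derivative along $X$. Also $\nabla_X(J\xi)=JA\xi=-AJ\xi$. Hence $\nabla_XQ=-AQ-QA$, and the formula follows. ∎

Choose a maximal abelian subalgebra $\mathfrak t\subset\mathfrak g$, and regard the roots as real linear forms on $\mathfrak t$. Scale the inner product so that $|\alpha|\ge1$ for every root $\alpha$. For $0<\varepsilon\le1$ put
$$\phi_\varepsilon(\lambda)=\operatorname{tr}\sqrt{\varepsilon^2-\operatorname{ad}_\lambda^2},\qquad S_\lambda=\sqrt{-\operatorname{ad}_\lambda^2}.$$
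The function $\phi_\varepsilon$ is smooth and invariant, and $0\le\phi_\varepsilon\le\phi_1$. It is convex, being the trace of a convex function of the Hermitian operator $i\operatorname{ad}_\lambda$.

**Lemma 6.** *As quadratic forms, $\phi_\varepsilon''(\lambda)\ge S_\lambda(\varepsilon^2+S_\lambda^2)^{-1}$.*

*Proof.* We may assume $\lambda\in\mathfrak t$. Let $\psi(s)=s/\sqrt{\varepsilon^2+s^2}$, an odd increasing function. Identifying $\mathfrak t$ with its dual, the gradient of $\phi_\varepsilon$ at $\lambda$ is
$$\gamma=\sum_\beta\psi(\beta(\lambda))\,\beta,$$
where the sum runs over all roots.

Equivariance of the gradient gives $\phi_\varepsilon''(\lambda)[\xi,\lambda]=[\xi,\gamma]$. So if $s=\alpha(\lambda)>0$, the Hessian acts on the real root plane of $\alpha$ as the scalar $\alpha(\gamma)/s$. With $r_\alpha$ the root reflection,
$$\alpha(\gamma)=\frac12\sum_\beta\langle\alpha,\beta\rangle\Big(\psi\big(\beta(\lambda)\big)-\psi\big((r_\alpha\beta)(\lambda)\big)\Big).$$
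Every term is nonnegative, because $\beta(\lambda)-(r_\alpha\beta)(\lambda)$ has the sign of $\langle\alpha,\beta\rangle$. The terms $\beta=\pm\alpha$ contribute $2|\alpha|^2\psi(s)$. Therefore
$$\frac{\alpha(\gamma)}s\ge\frac{\psi(s)}s\ge\frac s{\varepsilon^2+s^2}.$$

The orthogonal complement of these root planes is $\ker S_\lambda$. The Hessian preserves it, and is nonnegative there by convexity. ∎

Let $Q_\varepsilon\ge0$ be the tensor (4.2) for $\phi_\varepsilon$.

**Lemma 7.** *Let $\mathcal X$ be a compact subset of the total space of $\mathcal C$ on which $A_X\neq0$. Then for some $\varepsilon\in(0,1]$,*
$$\operatorname{tr}(A_XQ_\varepsilon A_X)>\tfrac12|A_X|^2\qquad\text{for all }X\in\mathcal X .$$

*Proof.* Define continuous functions on $T\tilde M$ and on $\mathcal C$ by
$$p_\varepsilon(v)=\big\langle S_\mu(\varepsilon^2+S_\mu^2)^{-1}d\mu(v),\,d\mu(v)\big\rangle,\qquad h_\varepsilon(X)=\sum_ip_\varepsilon(A_Xe_i).$$
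Here $e_i$ is an orthonormal basis of the whole tangent space. Lemma 6 gives $\operatorname{tr}(A_XQ_\varepsilon A_X)\ge h_\varepsilon(X)$. Both $p_\varepsilon$ and $h_\varepsilon$ increase as $\varepsilon\downarrow0$.

Let $X\in\mathcal C(q)$, where $q$ may be singular, and let $v\in\operatorname{im}A_X$. This image is $J$-invariant. By (2.4), $v=\xi_q$ and $Jv=\eta_q$ for some $\xi,\eta\in\mathfrak g$. By (4.1), $p_\varepsilon(v)\to\langle S_\mu\xi,\xi\rangle$ and $p_\varepsilon(Jv)\to\langle S_\mu\eta,\eta\rangle$. Also by (4.1),
$$2|v|^2=2\omega(v,Jv)=2\langle[\mu,\xi],\eta\rangle\le\langle S_\mu\xi,\xi\rangle+\langle S_\mu\eta,\eta\rangle .$$
Using an orthonormal basis made of pairs $e,Je$, we conclude that $\lim_{\varepsilon\downarrow0}h_\varepsilon(X)\ge|A_X|^2$.

The open sets $\{X:h_\varepsilon(X)>\frac12|A_X|^2\}$ therefore cover $\mathcal X$. They increase as $\varepsilon\downarrow0$, so one of them contains $\mathcal X$. ∎

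Suppose now that $X_0\in\mathcal C$ is a unit vector at a regular point $x_0$, with $a=|A_{X_0}|>0$. Let $\Sigma$ be the section through $x_0$. Choose a holomorphic disc of some radius $r$ in its factor $\Sigma_1$, with initial derivative $X_0$.

If $X$ is obtained from $X_0$ by parallel transport along $\Sigma_0$, the product structure of $\Sigma$ carries this disc to one with initial derivative $X$. Whenever the foot point of $X$ is regular, Lemma 2(2) gives
$$|A_X|\le\sqrt{\dim_{\mathbb R} M}\,/\,r . \tag{6.1}$$

Fix $T>0$. Let $\mathcal X$ be the set of unit vectors $X\in\mathcal C$ with $|A_X|\ge a$ whose foot point lies within distance $\sqrt{T\phi_1(\mu(x_0))}$ of $x_0$. This set is compact, because $\tilde M$ is complete. Choose $\varepsilon$ as in Lemma 7.

Follow the negative gradient flow of $\phi_\varepsilon\circ\mu$ from $x_0$, and let $X(t)$ be the parallel transport of $X_0$. By Lemma 5, $|A_{X(t)}|$ is nondecreasing. Together with (4.4), this shows that $X(t)\in\mathcal X$ for $0\le t\le T$. Lemmas 5 and 7 then give
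$$\frac d{dt}|A_{X(t)}|^2\ge2|A_{X(t)}|^2,\qquad\text{so}\qquad|A_{X(T)}|\ge ae^{T}.$$
For large $T$ this contradicts (6.1). Theorem A is proved. ∎

## 7. Polar foliations: proof of Theorem C

Now $N_q$ denotes the normal space of the leaf through $q$. We use two known results.

**Slice theorem** (Alexandrino [Al]; see also [ABT, §4]). Under $\exp_q$, the foliation induced on a small normal slice corresponds to an isoparametric foliation of $N_q$. Its sections are the tangent spaces of the sections through $q$.

In each of these linear sections, the singular points form finitely many hyperplanes, called walls. Their intersection is the subspace $N_0$ of point leaves. This is the part of $N_q$ tangent to the stratum of $q$, so it varies smoothly along the leaf. If there is exactly one wall, then $N_q=N_0\oplus N_1$ with $\dim N_1\ge2$, and the leaves are the concentric spheres in the translates of $N_1$.

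**Blow-up** (Boualem; Töben [Tö, §3.2]). The tangent spaces of the sections form a manifold $\hat M$, which carries a Riemannian foliation $\hat{\mathcal F}$ and an orthogonal totally geodesic foliation $\hat{\mathcal F}^\perp$. The foot point map is smooth and immerses the leaves of $\hat{\mathcal F}^\perp$ isometrically as the sections. Over the regular set it is a diffeomorphism taking $\hat{\mathcal F}$ to $\mathcal F$.

Define $P$ and $\mathcal H_c$ along each section as in §2.

**Step 1: sliding along regular leaves preserves $\omega|_\Sigma$.** The leaves of $\hat{\mathcal F}^\perp$ are compact. In any foliation, the leaves with trivial holonomy form a dense set [EMT]. By Reeb stability, such a leaf $\Sigma$ has a neighbourhood $\Sigma\times D$, with $D$ a disc, on which the two foliations are the product foliations.

Since $\hat{\mathcal F}$ is Riemannian, the maps $\Sigma\times\{y\}\to M$ all induce the same metric on $\Sigma$. The pullbacks of $\omega$ by these maps are parallel, hence harmonic. They are also cohomologous, so they are equal.

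Thus the horizontal part of $\omega$ is a basic form on a dense open subset of the regular set. By continuity it is basic on the whole regular set.

**Step 2: the $\mathcal H_c$ with $c>0$ are smooth distributions.** First let $q$ lie on exactly one wall. For a unit vector $v\in N_1$, pull back $\omega$ by
$$(w,t)\mapsto\exp_q(w+tv),\qquad w\in N_0,\ t>0,$$
near the origin. By Step 1, the result does not depend on $v$, because $v$ ranges over a connected sphere. Letting $(w,t)\to0$, we see that $\omega(v,\cdot)|_{N_0}$ does not depend on $v$. Comparing $v$ and $-v$ shows that it is zero.

So the normal to the wall lies in $\ker P$. By continuity this holds at all points of all walls. At an arbitrary point $q$, the tensor $P$ is therefore the compression of $J$ to $N_0$, extended by zero.

It follows that $\mathcal H_c$ is independent of the section. Its rank is constant by Step 1, and it is smooth along each leaf. The normal exponential map shows, exactly as in Lemma 1, that it is smooth on $M$.

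On the regular set, Step 1 shows that $\mathcal H_c$ is locally spanned by basic fields. These are parallel normal fields along the leaves. So the tensor $A_X$ defined by (2.3) is again minus the shape operator, extended by zero. It is symmetric everywhere by continuity, and $\mathcal H_c^\perp$ is integrable.

By (BH), $M$ is diffeomorphic to $B_c\times Y_c$, with $B_c$ a leaf of $\mathcal H_c$. Both factors are compact and simply connected, and the projection $\pi$ to $B_c$ is a Riemannian submersion.

**Step 3: $\mathcal D=0$.** Let $\dim M=2m$ and $\dim B_c=2k$. The restriction of $\omega$ to $B_c$ is $c\,\omega_B$, where $\omega_B$ is the Kähler form of $P/c$. By the Künneth formula, $[\omega]-c\,\pi^*[\omega_B]$ comes from $Y_c$. Hence
$$\operatorname{Vol}M=\int_M\frac{\omega^m}{m!}=c^k\int_M\pi^*\frac{\omega_B^k}{k!}\wedge\frac{\omega^{m-k}}{(m-k)!}\le c^k\operatorname{Vol}M .$$
The last step is Wirtinger's inequality on the fibres of $\pi$. So $k=0$ whenever $0<c<1$.

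**Step 4: $\mathcal C$ is parallel.** For $X\in\mathcal C$, (2.3) gives $A_{JX}=JA_X$. Along a leaf of $\mathcal C$, the connection $\nabla-A$ on $\mathcal C^\perp$ is the Bott connection, which is flat. The leaf is compact and simply connected, so Lemma 2(1) gives $A=0$.

Thus $M$ is a Kähler product $B\times M_0$ with $TB=\mathcal C$. The sections have the form $B\times\Sigma_0$, with $\Sigma_0$ totally real in $M_0$. The normal spaces of the leaves are spanned by tangent spaces of sections. So $\mathcal F$ is the product of the point foliation of $B$ and a polar foliation of $M_0$ with sections $\Sigma_0$. ∎

## 8. Sharpness

**The factor $E$ occurs.** In a flat complex $2$-torus, take a real $2$-dimensional subtorus that is neither complex nor Lagrangian. Its translation action is polar, and $\tilde M=E$.

**Part (2) of Theorem A needs a hypothesis.** The following metric is the classical homogeneous one on the Siegel–Jacobi space; compare the example in [MN, §3]. Let
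$$M=\{\tau=x+iy:y>0\}\times\mathbb R^2/\mathbb Z^2,$$
with coordinates $(p,q)$ on the torus. Take $\tau$ and $z=p+\tau q$ as holomorphic coordinates, and put
$$g=\frac{|d\tau|^2}{y^2}+\frac{|dp+\tau\,dq|^2}{y}.$$
This metric is Hermitian because $dp+\tau\,dq=dz-q\,d\tau$. Its fundamental form $y^{-2}dx\wedge dy+dp\wedge dq$ is closed. It is complete, since $M$ is a Riemannian submersion with compact fibres over the hyperbolic plane.

Translations in $(p,q)$ give a polar action of $T^2$ by holomorphic isometries. Its sections $\{(p,q)=\text{const}\}$ are complex, so it is not coisotropic.

Nevertheless $M$ is locally irreducible. The Ricci form is $-\frac32y^{-2}dx\wedge dy$, and its kernel is tangent to the orbits. If $M$ were locally a product of two complex curves, the orbits and sections would therefore be the factors. Then $|\partial_p|^2=1/y$ would be constant along sections, which is false.

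So Corollary B can fail once the centre of $G$ has dimension two. The lifted action of $\mathbb R^2$ on $\tilde M$ shows that compactness of $G$ cannot be dropped from the simply connected case.
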